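\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}

\title[The Decomposition Theorem for Coloring Ideals]
{A Counting Proof of the \\ Decomposition Theorem for Coloring Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The proper $k$-colorings of a graph $G$ are the zeroes of a polynomial ideal $I_{G,k}$. Hillar and Windfeldt wrote this ideal as an intersection of explicit ideals, one for each partition of the vertices into at most $k$ independent sets. We prove their theorem from a dimension count and the observation that a product of distinct factors of $1-z^k$ divides $1-z^k$. The proof needs no Nullstellensatz, no radicality criterion, no Gr\"obner bases and no ideal membership computations. The algebraic characterizations of uniquely $k$-colorable graphs follow.
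\end{abstract}

\maketitle

\section{Introduction}

Let $n$ and $k$ be positive integers, and let $G$ be a simple graph on $V=\{1,\ldots,n\}$ with edge set $E$. Take a field $\k$ in which $t^k-1$ has $k$ distinct roots, so that $k\neq0$ in $\k$. Any algebraically closed field whose characteristic does not divide $k$ will do. The set $C_k$ of these roots serves as the set of colors. Thus a \emph{$k$-coloring} is a point $\nu\in C_k^n$, and it is \emph{proper} if $\nu_i\neq\nu_j$ for every $\{i,j\}\in E$.

Put $R=\k[x_1,\ldots,x_n]$. For $U\subseteq V$, write $h_U^d$ for the complete homogeneous symmetric polynomial of degree $d$ in the variables $x_u$, $u\in U$. Its generating function is
\begin{equation}\label{genfn}
\sum_{d\geq0}h_U^d\,z^d=\prod_{u\in U}\frac{1}{1-x_uz}.
\end{equation}
Colorings of $G$ are studied through the graph polynomial $f_G=\prod_{\{i,j\}\in E,\ i<j}(x_i-x_j)$ and the ideals
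\[
\begin{split}
I_{n,k}&=\langle x_i^k-1: i\in V\rangle,\\
I_{G,k}&=I_{n,k}+\langle h_{\{i,j\}}^{k-1}:\{i,j\}\in E\rangle.
\end{split}
\]
Bayer \cite{bayer} showed that $G$ has no proper $k$-coloring exactly when $1\in I_{G,k}$, and Alon and Tarsi \cite{AT} gave the equivalent condition $f_G\in I_{n,k}$. Hillar and Windfeldt \cite{HW} went further and decomposed $I_{G,k}$ into the following pieces.

\begin{defn}[Coloring Ideals]\label{colorideal}
Suppose that the $k$-coloring $\nu$ uses $l$ colors. Let $cl(i)$ be the color class of the vertex $i$, and let $m_1<\cdots<m_l=n$ be the largest vertices of the $l$ classes. The \emph{coloring ideal} of $\nu$ is $A_\nu=\langle g_1,\ldots,g_n\rangle$, where
\begin{equation}\label{gi}
g_i=\begin{cases}
x_i^k-1 & \text{if } i=m_l,\\
h_{\{m_j,\ldots,m_l\}}^{k-l+j} & \text{if } i=m_j \text{ with } j<l,\\
x_i-x_{\max cl(i)} & \text{otherwise.}
\end{cases}
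\end{equation}
\end{defn}

The purpose of this note is to give a short proof of their main result \cite[Theorem 1.7]{HW}. An empty intersection of ideals is understood to be $R$.

\begin{thm}[Hillar--Windfeldt]\label{main}
For every simple graph $G$ on $V$,
\[ I_{G,k}=\bigcap_{\nu}A_\nu, \]
the intersection being taken over the proper $k$-colorings $\nu$ of $G$.
\end{thm}

\begin{ex}
Let $k=3$, and let $G$ be the cycle with consecutive vertices $1,2,3,4$. Its proper colorings induce the partitions $13|24$, $13|2|4$ and $1|3|24$. With $B=\langle x_3^2+x_3x_4+x_4^2,\ x_4^3-1\rangle$, the corresponding coloring ideals are
\[
\begin{gathered}
B+\langle x_1-x_3,\ x_2-x_4\rangle,\qquad B+\langle x_1-x_3,\ x_2+x_3+x_4\rangle,\\
B+\langle x_1+x_3+x_4,\ x_2-x_4\rangle.
\end{gathered}
\]
In each case the degrees of the four generators multiply to $6$, which is also the number of colorings inducing the partition. Our proof rests on this agreement.
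\end{ex}

The graph $G$ is \emph{uniquely $k$-colorable} if its proper $k$-colorings form a single orbit under permutations of $C_k$. The two characterizations of such graphs in \cite[Theorems 1.9 and 1.11]{HW} come from the same argument.

\begin{thm}[Hillar--Windfeldt]\label{unique}
Let $\nu$ be a proper $k$-coloring of $G$ in which every color occurs. The following are equivalent:
\begin{enumerate}
\item $G$ is uniquely $k$-colorable.
\item $A_\nu=I_{G,k}$.
\item $A_\nu\subseteq I_{G,k}$.
\item $f_G\in I_{n,k}:A_\nu$, that is, $f_GA_\nu\subseteq I_{n,k}$.
\item $\dim_\k R/I_{G,k}=k!$.
\end{enumerate}
\end{thm}

When $\nu$ uses every color, put $\tilde g_i=g_i+g_{m_1}$ for $i\in cl(m_1)\setminus\{m_1\}$, and $\tilde g_i=g_i$ for all other $i$. These polynomials again generate $A_\nu$. For $k\geq2$ and $i\in cl(m_1)$, one has $\tilde g_i=x_i+x_{m_2}+\cdots+x_{m_k}$.

\begin{thm}[Hillar--Windfeldt]\label{GB}
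Let $k\leq n$, and fix a term order with $x_n\prec\cdots\prec x_1$. Then $G$ is uniquely $k$-colorable if and only if the reduced Gr\"obner basis of $I_{G,k}$ is $\{\tilde g_1,\ldots,\tilde g_n\}$ for some $k$-coloring $\nu$ that uses every color.
\end{thm}

The proof of Theorem \ref{main} in \cite{HW} is the only one we know of in the literature. Its main work is the inclusion $I_{G,k}\subseteq A_\nu$, which takes an exchange identity for the $h_U^d$, a telescoping identity proved by induction, and a second induction over sets of vertices \cite[Lemmas 4.2--4.4]{HW}. The zeroes of $A_\nu$ are then counted with a Gr\"obner basis and a radicality criterion, and the Nullstellensatz finishes the proof. We begin with the points instead. The relabelings of $\nu$ are zeroes of the $g_i$, and there are as many of them as the degrees of the $g_i$ allow. By linear algebra, $A_\nu$ is then their vanishing ideal, and all the steps just listed become unnecessary.

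Both of our ingredients have precedents. Comparing dimensions is a standard way to identify the ideal of a finite set. For grids it yields a form of the Combinatorial Nullstellensatz \cite[Theorem 1.1]{alon}; see \cite[Section 4]{geil} for a recent use. The vanishing in Lemma \ref{vanish} also follows from an identity of De Loera et al.\ \cite[Lemma 3.2]{chordal}, who prove it by matching two recursions and apply it to chordal graphs by way of radical ideals and the Nullstellensatz. Closest to Lemma \ref{orbit} are two Gr\"obner basis results that cover cases in which each color class is a single vertex. K\'ezdy and Snevily \cite{KS} treat the ideal of tuples of distinct complex roots of unity, and Heged\H{u}s, Nagy and R\'onyai \cite{HNR} treat the ideal of the permutations of a point with distinct coordinates. What we contribute is the short route from these ideas to the full decomposition. None of the cited results is assumed below.

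Section \ref{prelim} contains the dimension count. It is applied to $I_{G,k}$ in Section \ref{vertex} and to $A_\nu$ in Section \ref{ideals}, where Theorem \ref{main} is proved. Theorems \ref{unique} and \ref{GB} are deduced in Section \ref{uvc}.

\section{Algebraic Preliminaries}\label{prelim}

For a finite set $S\subseteq\k^n$, let $I(S)$ be the ideal of polynomials that vanish on $S$, and let $\k^S$ be the ring of functions $S\to\k$. The evaluation map $R\to\k^S$ is onto. Indeed, to obtain the indicator function of $s\in S$, choose for each other point $t\in S$ an affine function equal to $1$ at $s$ and to $0$ at $t$, and multiply these together.

Call $p_1,\ldots,p_n$ \emph{triangular} with degrees $d_1,\ldots,d_n\geq1$ if each $p_i$ lies in $\k[x_i,\ldots,x_n]$ and is monic of degree $d_i$ as a polynomial in $x_i$.

\begin{lem}\label{count}
Let $p_1,\ldots,p_n$ be triangular with degrees $d_1,\ldots,d_n$, and suppose that they vanish on a set $S$ of $d_1\cdots d_n$ points. If $J$ is any ideal containing them, then $J=I(T)$, where $T$ is the set of common zeroes of $J$ in $S$. In particular, $\langle p_1,\ldots,p_n\rangle=I(S)$.
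\end{lem}

\begin{proof}
Put $A=\langle p_1,\ldots,p_n\rangle$. Divide a given polynomial by $p_1$ with respect to $x_1$, divide the remainder by $p_2$ with respect to $x_2$, and so on. No step raises the degree in an earlier variable, so $R/A$ is spanned by the $|S|$ monomials $x_1^{a_1}\cdots x_n^{a_n}$ with $a_i<d_i$ for all $i$. The surjective evaluation map $R/A\to\k^S$ is therefore an isomorphism.

It carries $J/A$ to an ideal of $\k^S$ whose members vanish on $T$. For each $s\in S\setminus T$, this ideal has a member that is nonzero at $s$, and so it contains the indicator function of $s$. Hence it consists of all the functions vanishing on $T$, which says that $J=I(T)$.
\end{proof}

\section{Vertex Colorability}\label{vertex}

Apart from the differences $x_i-x_{\max cl(i)}$, all the generators of our ideals belong to one family. For $U\subseteq V$ with $1\leq|U|\leq k+1$, let $q_U$ be the coefficient of $z^{k+1-|U|}$ in the power series
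\begin{equation}\label{quotient}
\frac{1-z^k}{\prod_{u\in U}(1-x_uz)}.
\end{equation}
By (\ref{genfn}), we have $q_{\{i\}}=x_i^k-1$, and $q_U=h_U^{k+1-|U|}$ when $|U|\geq2$.

\begin{lem}\label{vanish}
The polynomial $q_U$ vanishes at every $k$-coloring that gives distinct colors to the vertices in $U$.
\end{lem}

\begin{proof}
At such a coloring, the denominator of (\ref{quotient}) divides $1-z^k=\prod_{c\in C_k}(1-cz)$. The quotient is a polynomial of degree $k-|U|$, so it has no term in $z^{k+1-|U|}$.
\end{proof}

From now on, $P$ denotes the set of proper $k$-colorings of $G$.

\begin{lem}\label{proper}
$I_{n,k}=I(C_k^n)$ and $I_{G,k}=I(P)$.
\end{lem}

\begin{proof}
The polynomials $x_i^k-1$ are triangular and vanish at the $k^n$ points of $C_k^n$, so Lemma \ref{count} applies to $I_{n,k}$ and to $I_{G,k}$. At $\nu\in C_k^n$, the edge polynomial $h_{\{i,j\}}^{k-1}=q_{\{i,j\}}$ is zero if $\nu_i\neq\nu_j$, by Lemma \ref{vanish}, and equals $k\nu_i^{k-1}\neq0$ if $\nu_i=\nu_j$. Thus $P$ is the set of common zeroes of $I_{G,k}$ in $C_k^n$.
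\end{proof}

\section{Coloring Ideals}\label{ideals}

For a $k$-coloring $\nu$, let $S_\nu$ be the set of $k$-colorings with the same color classes as $\nu$. Equivalently, $S_\nu$ is the orbit of $\nu$ under permutations of the colors.

\begin{lem}\label{orbit}
$A_\nu=I(S_\nu)$.
\end{lem}

\begin{proof}
A coloring in $S_\nu$ is constant on each class, so the differences $x_i-x_{\max cl(i)}$ vanish at it. It gives distinct colors to $m_1,\ldots,m_l$, so each $g_{m_j}=q_{\{m_j,\ldots,m_l\}}$ vanishes at it by Lemma \ref{vanish}. By (\ref{gi}), the polynomials $g_1,\ldots,g_n$ are triangular, with $d_{m_j}=k-l+j$ and all other degrees equal to $1$. The product of the degrees is $k(k-1)\cdots(k-l+1)$. This is the number of ways to give distinct colors to $l$ classes, which is $|S_\nu|$. Now apply Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Permuting the colors preserves properness, so $P=\bigcup_{\nu\in P}S_\nu$. By Lemmas \ref{proper} and \ref{orbit},
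\[
I_{G,k}=I(P)=\bigcap_{\nu\in P}I(S_\nu)=\bigcap_{\nu\in P}A_\nu.\qedhere
\]
\end{proof}

\section{Unique Vertex Colorability}\label{uvc}

Let $S,T\subseteq\k^n$ be finite. Since evaluation on $S$ and on $S\cup T$ is onto, we have
\begin{equation}\label{dictionary}
\dim_\k R/I(S)=|S|,\qquad\text{and}\qquad I(S)\subseteq I(T)\iff T\subseteq S.
\end{equation}

\begin{proof}[Proof of Theorem \ref{unique}]
Here $S_\nu\subseteq P$ and $|S_\nu|=k!$, and (1) says that $P=S_\nu$. By Lemmas \ref{proper} and \ref{orbit} and by (\ref{dictionary}), statements (2), (3) and (5) say that $P=S_\nu$, that $P\subseteq S_\nu$, and that $|P|=k!$, respectively. Each of these is equivalent to (1).

Statement (4) says that $f_Gg$ vanishes on $C_k^n$ for every $g\in A_\nu$. The points of $C_k^n$ where $f_G$ is nonzero are exactly those of $P$. So (4) means that $A_\nu\subseteq I(P)$, which is (3).
\end{proof}

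Only the last proof involves Gr\"obner bases; see \cite[Chapter 2]{CLO} for the definitions and the division algorithm.

\begin{proof}[Proof of Theorem \ref{GB}]
If the $\tilde g_i$ of some coloring $\nu$ generate $I_{G,k}$, then $I(P)=I(S_\nu)$. Hence $P=S_\nu$ by (\ref{dictionary}), and $G$ is uniquely $k$-colorable.

Conversely, suppose that $P=S_\nu$, so that $I_{G,k}=A_\nu$. The coloring $\nu$ uses every color. Otherwise, since $k\leq n$, some class would have two vertices, and giving one of them an unused color would produce a proper coloring outside $S_\nu$. Thus $d_{m_j}=j$ for $j=1,\ldots,k$.

Let $\mathcal B$ be the set of monomials $x_{m_1}^{a_1}\cdots x_{m_k}^{a_k}$ with $a_j<j$ for all $j$. These are the monomials divisible by none of the $x_i^{d_i}$. By (\ref{gi}), each $\tilde g_i$ has leading term $x_i^{d_i}$, and its other monomials lie in $\mathcal B$. The $k!$ elements of $\mathcal B$ span $R/A_\nu$, as in the proof of Lemma \ref{count}, and this space has dimension $|S_\nu|=k!$. They are therefore linearly independent modulo $A_\nu$, so every element of $A_\nu$ leaves remainder zero on division by $\tilde g_1,\ldots,\tilde g_n$. Hence the $\tilde g_i$ form a Gr\"obner basis, and it is reduced because their nonleading monomials lie in $\mathcal B$.
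\end{proof}

\end{document}
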